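\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Nets without approximate subsquares are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $3$-nets in the complex projective plane, that is, pencils of curves with simple base points and three completely reducible fibers. We prove that a net of large order comes from a finite subgroup of a cubic curve unless its Latin square has many approximate subsquares. No group structure is assumed. In particular, a large Latin square without approximate subsquares is realized by a net if and only if it is the table of a cyclic group of prime order. The proof uses heights of algebraic numbers.
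\end{abstract}

\maketitle

\section{Introduction}

This paper is about pencils of plane curves of degree $n$ with $n^2$ distinct base points and three fibers that are unions of lines. These $3n$ lines form a $3$-net, and their incidences are recorded by a Latin square. Our main result (Theorem \ref{T:main}) says that for large $n$ the lines are dual to three cosets of a finite subgroup of a cubic, unless the Latin square is full of approximate subsquares. For instance, among the Latin squares with no approximate subsquare, only finitely many can be realized besides the cyclic groups of prime order.

Pereira and Yuzvinsky \cite{PY} bounded the number of completely reducible fibers of a pencil and the dimension in which three such fibers can occur. In the plane that number is at most four unless the lines are concurrent \cite{Y2}. Three fibers in the plane is the case where examples abound, and the basic question is which Latin squares occur. Yuzvinsky \cite{Y1} studied abelian groups, and dihedral groups were realized in \cite{PY}. Korchm\'aros, Nagy and Pace \cite{KNP,NP} classified the nets that realize groups. Other Latin squares of orders five and six were realized by Stipins \cite{St} and Urz\'ua \cite{Ur}.

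For arbitrary Latin squares, the structure theorems known to us make a geometric assumption. In \cite{BKM} one class of the dual net lies on a line. The preprint \cite{CT}, which continues work of Elekes and Szab\'o \cite{ES} and of Green and Tao \cite{GT}, finds a cubic in planar sets with quadratically many collinear triples and boundedly many points on each line. Our assumption concerns the Latin square alone, and we do not use these results.

The proof is arithmetic. We may suppose that the dual net is defined over a number field. If three of its points, not all in one class, become collinear modulo a prime, then the net property tends to force more and more points onto the same line. Only an approximate subsquare, or a collision of points, can stop this process (Section \ref{S:3}). So the determinants of the net have almost no accidental prime factors. Our most technical result (Proposition \ref{P:det}) shows that then either many points lie on a curve of bounded degree, or certain cross-ratios have impossibly small height. The idea of playing several projections of a set of small points against each other comes from the work of Ullmo \cite{Ul} and Zhang \cite{Zh2} on the Bogomolov conjecture. Proposition \ref{P:det} is an explicit substitute for Zhang's inequality on successive minima \cite{Zh1}. In Section \ref{S:5} we pass from curves of bounded degree to cubics by incidence geometry.

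We do not obtain a complete classification of large nets. What remains open is described in Section \ref{S:6}.

\section{Main result and reduction}\label{S:2}

\subsection{Nets and subsquares}
We work in the dual plane. A \emph{net of order $n$} consists of three disjoint $n$-element sets $A,B,C\subset\mathbb P^2(\mathbb C)$, its \emph{classes}, such that a line meeting two classes meets each class in exactly one point. A collinear triple in $A\times B\times C$ is a \emph{cell}. The $n^2$ cells form a Latin square. If $x,y$ lie in different classes, $x*y$ denotes the third point of their cell. Regard points as linear forms, and let $F_A,F_B,F_C$ be the products over the three classes. After rescaling one has
\begin{equation}\label{E:pencil}
F_A+F_B+F_C=0,
\end{equation}
see \cite{FY}.

On the smooth part of a reduced cubic, collinearity is expressed by an equation $u_1+u_2+u_3=0$ in a connected one-dimensional algebraic group. Here each component supplies as many of the three points as its degree. We call a net \emph{algebraic} if its classes are cosets of a finite subgroup on such a cubic.

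An \emph{$\eta$-subsquare of order $k$}, where $2\le k\le 2n/3$, is a triple of $k$-element subsets of $A$, $B$ and $C$ containing at least $(1-\eta)k^2$ cells. For $k<\eta^{-1/2}$ this is an ordinary Latin subsquare. A \emph{wedge} is a triple $(o,x,x')$ with $x\ne x'$ in one class and $o$ in another.

\begin{THM}\label{T:main}
For every $\eta>0$ there are $\kappa>0$ and $n_0$ such that a net of order $n\ge n_0$ is algebraic as soon as one of the following holds:
\begin{enumerate}
\item at most $\kappa n^3$ wedges lie in $\eta$-subsquares;
\item one can delete at most $\kappa n^2$ cells so that no $\eta$-subsquare remains.
\end{enumerate}
\end{THM}

\begin{cor}\label{C:prime}
For every $\eta>0$, a Latin square of sufficiently large order $n$ with no $\eta$-subsquare is realized by a net if and only if $n$ is prime and the square is isotopic to the table of $\mathbb Z/n$.
\end{cor}

\begin{proof}
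A group of composite order has a subsquare of order between $2$ and $n/2$. The group $\mathbb Z/n$ is realized by $x^n-y^n$, $y^n-z^n$, $z^n-x^n$.
\end{proof}

\subsection{Reduction}
We may assume $\eta<1/2$. Let $\mathcal E$ be a set of wedges, which we call \emph{exceptional}. An $\eta$-subsquare of order $k$ is \emph{clean} if its three sets can be written as $S$, $o*S$, $T$, with $o\in T$, in such a way that at most $\eta k^2$ of the wedges $(o,x,x')$ with $x,x'\in S$ are exceptional. A sequence of nets of orders $n\to\infty$ is \emph{$\eta$-primitive} if, for suitable sets $\mathcal E$ of size $o(n^3)$, none of the nets has a clean $\eta$-subsquare.

\begin{prop}\label{P:red}
Suppose that, for every $\eta$, every $\eta$-primitive sequence contains an algebraic net. Then Theorem \ref{T:main} follows.
\end{prop}

\begin{proof}
Otherwise there is a sequence of non-algebraic nets with $n\to\infty$, all satisfying (1) or all satisfying (2), with $\kappa\to0$. In case (1) let $\mathcal E$ consist of the wedges lying in $\eta$-subsquares. The sequence is $\eta$-primitive because $k(k-1)>\eta k^2$.

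In case (2) call $(o,x,x')$ exceptional if the cell through $o$ and $x$, or the cell through $x$ and $o*x'$, is deleted. There are $o(n^3)$ such wedges. A clean $(\eta/3)$-subsquare loses at most $2\eta k^2/3$ cells and would remain as an $\eta$-subsquare. So the sequence is $(\eta/3)$-primitive.
\end{proof}

The main step toward the hypothesis of Proposition \ref{P:red} is the following theorem, proved in the next two sections.

\begin{THM}\label{T:curve}
For every $\eta>0$ there are $d$, $n_1$ and $\theta>0$ with the following property. Suppose a net of order $n\ge n_1$ has no clean $\eta$-subsquare with respect to some set of at most $\theta n^3$ wedges. Then, of any two classes, one has at least $\theta n$ points on a curve of degree at most $d$.
\end{THM}

\section{Heights and the net property}\label{S:3}

In Sections \ref{S:3} and \ref{S:4} we consider a net as in Theorem \ref{T:curve} and suppose that every curve of degree at most $d$ contains fewer than $\theta n$ points of $A$ and fewer than $\theta n$ points of $C$. The parameters will be fixed in \ref{SS:end}, and $n$ is large with respect to all of them. Implied constants are absolute unless indicated by a subscript.

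\subsection{Local heights}
Our assumptions depend only on which minors vanish in the matrices of values of the monomials of degrees $1,\dots,d$ at the $3n$ points. By the Nullstellensatz we may therefore assume that the points are defined over $\overline{\mathbb Q}$.

Let $K$ be a number field containing their coordinates. Normalize $|\cdot|_v$ to extend a standard absolute value of $\mathbb Q$, and write
\[
\int f=\sum_v\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]}\,f_v .
\]
The product formula reads $\int\log|s|=0$ for $s\in K^*$. Put $\iota_v=1$ at archimedean places and $\iota_v=0$ at the others, so that $\int\iota=1$. We often omit the index $v$.

For vectors we use the Hermitian norm at archimedean places and the maximum norm elsewhere. The height of a point or of a line is $h(x)=\int\log|x|\ge0$. For a number $s$ we write $h(s)=\int\log^+|s|$. Let $H$ be $1$ plus the largest height of a point of the net. \emph{We choose projective coordinates over $\overline{\mathbb Q}$ in which $H$ is within $1$ of its infimum.}

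For two points or two lines $x,y$, and for a line $\ell$ and a point $z$, put
\[
\delta_v(x,y)=\log\frac{|x|\,|y|}{|x\times y|}\ge0,\qquad
w_v(\ell,z)=\log\frac{|\ell|\,|z|}{|\ell(z)|}\ge0 .
\]
For $x\ne y$ we have $\int\delta(x,y)\le h(x)+h(y)$. The function $e^{-\delta_v}$ is a metric, and an ultrametric at finite places, so
\begin{equation}\label{E:tri}
\delta(x,z)\ge\min\{\delta(x,y),\delta(y,z)\}-\iota .
\end{equation}
If $z$ lies on the line $xy$, Cramer's rule gives
\begin{equation}\label{E:close}
w(\ell,z)\ge\min\{w(\ell,x),w(\ell,y)\}-\delta(x,y)-\iota .
\end{equation}
If $o\in\ell$, then $\ell\times(o\times y)=\ell(y)\,o$, whence
\begin{equation}\label{E:proj}
\delta(\ell,oy)=w(\ell,y)-\delta(o,y).
\end{equation}

\subsection{Collisions}
First we show that points of different classes are rarely much closer than a threshold depending only on the place. The argument is of the kind used in the determinant method.

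\begin{lemma}\label{L:coll}
Let $2\le d_1\le d$ and $\theta\le d_1^{-4}$. There is a finitely supported function $R_v\ge\iota_v$ such that $u_v(x,y)=(\delta_v(x,y)-R_v)_+$ satisfies
\[
\int R\ll d_1^4H,\qquad \frac1{n^2}\sum_{x,y}\int u(x,y)\ll\frac H{d_1}.
\]
The sum is over pairs of points in different classes.
\end{lemma}

\begin{proof}
Let $m=\lfloor d_1^2/4\rfloor$ and $R=\iota+2m^2n^{-2}\sum_{y\ne y'}\delta(y,y')$, summed over all points of the net. The first bound is clear. By \eqref{E:tri}, for any $x$ at most $n/m$ points $y$ of a class satisfy $\delta(x,y)>R$.

Let $X$ be $A$ or $C$, and let $Y$ be another class. Choose $x_1,\dots,x_m\in X$ and $y_1,\dots,y_m\in Y$ uniformly and independently. Since $1-(1-p)^m\ge mp/2$ for $0\le p\le1/m$,
\begin{equation}\label{E:max}
\E\max_j\delta(x_1,y_j)\ge\frac m2\,\E\,u(x_1,y_1).
\end{equation}

Write $\hat x=x^{\otimes d_1}$. Let $U$ be the span of the $\hat y_j$, and let $\omega$ be the exterior product of a basis of $U$ chosen among them. Any $2m$ points lie on a curve of degree $d_1$. Hence, with probability at least $1-m\theta$, the $\hat x_i$ are independent modulo $U$. The distance from $\hat x_i$ to $U$ is at most $d_1^{\,\iota}|\hat x_i|e^{-\delta(x_i,y_j)}$ for each $j$. Therefore
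\[
\log|\omega\wedge\hat x_1\wedge\dots\wedge\hat x_m|\le\log|\omega|+\sum_i\Bigl(d_1\log|x_i|+\iota\log d_1-\max_j\delta(x_i,y_j)\Bigr).
\]
In the independent case the left side has non-negative integral, and so $\sum_i\int\max_j\delta(x_i,y_j)\le3md_1H$. In all cases this sum is at most $2m^2H$. Thus $\E\int\max_j\delta(x_1,y_j)\ll d_1H$, and \eqref{E:max} finishes the proof.
\end{proof}

\subsection{Growth along a line}
For $o\in C$ and $a,a'\in A$ put $\lambda_v^o(a,a')=\delta_v(oa,oa')$. The $n$ lines $oa$ are distinct, and $\int\lambda^o(a,a')\le4H$ for $a\ne a'$.

\begin{prop}\label{P:growth}
Let $0<\tau<1/4$, and let $d_1,\theta$ be as in Lemma \ref{L:coll}. There are finitely supported functions $W_v^o\ge0$ with $\int W^o\ll\tau^{-2}H$ such that
\[
\frac1{n^3}\sum_{o\in C}\sum_{a\ne a'}\int\bigl(\lambda^o(a,a')-W^o\bigr)_+\ll_\eta\Bigl(\theta+\tau d_1^4+\frac1{d_1}\Bigr)H .
\]
\end{prop}

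\begin{proof}
Fix $v$ and $o$, and give $A$ the metric $e^{-\lambda}$. It is an ultrametric space if $v$ is finite, and a subset of a sphere in $\mathbb R^3$ otherwise. Let $\infty=t_1(a)\ge t_2(a)\ge\cdots$ be the values of $\lambda(a,\cdot)$.

For each $k$ we can choose sets $S_k(a)$ of $k$ points nearest to $a$, with $a$ included, so that
\begin{equation}\label{E:knn}
\text{each }a'\text{ belongs to }O(k)\text{ of the sets }S_k(a).
\end{equation}
In the ultrametric case, order $A$ so that all balls are intervals, and take the $S_k(a)$ to be intervals. In the Euclidean case any choice works. Indeed, cover $\mathbb R^3$ by $O(1)$ cones with apex $a'$ and angular diameter less than $\pi/3$. Among the points $a$ of one cone with $a'\in S_k(a)$, the farthest from $a'$ has all the others in its set $S_k(a)$.

Let $\gamma=\eta/5$. Define $k_0=2$, $i_j=\lfloor\gamma k_j\rfloor+1$ and $k_{j+1}=k_j+i_j\le2k_j$, and let $J$ be the first index with $k_J\ge\tau n$. Put
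\[
W^o=\iota+2\tau^{-2}n^{-2}\sum_{a\ne a'}\lambda(a,a').
\]
By \eqref{E:tri}, $t_{k_J}(a)\le W^o$ for every $a$. Hence
\begin{equation}\label{E:layers}
\sum_{a\ne a'}\bigl(\lambda(a,a')-W^o\bigr)_+\le\sum_a\sum_{j<J}k_{j+1}\bigl(t_{k_j}(a)-t_{k_{j+1}}(a)\bigr).
\end{equation}
Call $(a',a'')$ exceptional if $(o,a',a'')$ is. Call $(a,j)$ \emph{blocked} if $S_{k_j}(a)$ contains more than $\eta k_j^2$ exceptional pairs.

\smallskip
\emph{Blocked terms.} Let $B_t(a)=\{a':\lambda(a,a')>t\}$. If $t_{k_{j+1}}(a)\le t<t_{k_j}(a)$, this ball contains $S_{k_j}(a)$ and has at most $2k_j$ points. So for a blocked term
\[
k_{j+1}\le\frac4\eta\cdot\frac{\#\{\text{exceptional pairs in }B_t(a)\}}{|B_t(a)|}.
\]
A pair $(a',a'')$ in $B_t(a)$ has $\lambda(a',a'')>t-\iota$. Moreover $\sum_{a\in B_t(a')}|B_t(a)|^{-1}\ll1$, because $B_t(a')$ is a union of $O(1)$ sets of diameter less than $e^{-t}$. Summing over $a$ and integrating over $t\ge0$, we find that the blocked terms contribute
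\begin{equation}\label{E:blocked}
\ll_\eta\sum_{(a',a'')\text{ exceptional}}\bigl(\lambda(a',a'')+\iota\bigr).
\end{equation}

\smallskip
\emph{The other terms.} Let $q_i(x)$ be the $i$-th largest of the numbers $u(x,y)$, where $y$ runs over the two classes not containing $x$. Suppose $(a,j)$ is not blocked. Write $k=k_j$, $i=i_j$, $S=S_k(a)$, $t=t_k(a)$, $\ell=oa$ and $b=o*a$, and put
\[
s=\frac1{\gamma k}\sum_{x\in S}q_i(x).
\]

Consider the $k\times k$ array of products $x*y$ with $x\in S$ and $y\in o*S$. No symbol occurs more than $k$ times, and $o$ occurs exactly $k$ times. There is no clean subsquare, so the $k$ most frequent symbols fill fewer than $(1-5\gamma)k^2$ entries.

At most $\gamma k$ points $x\in S$ have $q_i(x)>s$. For each other $x$, at most $\gamma k$ points $y$ have $u(x,y)>s$. So at least $(1-2\gamma)k^2$ entries satisfy $\delta(x,y)\le R+s$, and these entries contain more than $(1+3\gamma)k$ distinct symbols $c$. By \eqref{E:proj}, $w(\ell,\cdot)\ge t$ on $S$ and on $o*S$. By \eqref{E:close} these symbols satisfy $w(\ell,c)\ge t-R-s-\iota$.

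Discard the at most $\gamma k$ symbols with $u(b,c)>q_i(b)$, and the at most $\gamma k$ with $u(o,b*c)>q_i(o)$. More than $(1+\gamma)k$ remain, hence at least $k_{j+1}$. The corresponding points $b*c\in A$ are distinct. Applying \eqref{E:close} and \eqref{E:proj} to them, and using $\iota\le R$, we get
\[
t_{k_j}(a)-t_{k_{j+1}}(a)\le5R+s+q_i(b)+q_i(o).
\]

By \eqref{E:knn}, the sum of $s$ over $a$ is $\ll_\eta\sum_{x\in A}q_i(x)$. The $k_j$ grow geometrically, so $\sum_{j<J}k_{j+1}\ll_\eta\tau n$, and $\sum_{j:\,i_j\le M}k_{j+1}\ll_\eta M$ for every $M$. Taking $M=\#\{y:u(x,y)>r\}$ and integrating over $r>0$ gives
\[
\sum_{j<J}k_{j+1}q_{i_j}(x)\ll_\eta\sum_yu(x,y).
\]
So the terms of \eqref{E:layers} that are not blocked contribute
\[
\ll_\eta\tau n^2R+\sum_{x,y}u(x,y)+n\sum_yu(o,y).
\]
Add \eqref{E:blocked}, sum over $o$, integrate over the places, and use Lemma \ref{L:coll}.
\end{proof}

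\section{Three pencils of lines and a determinant}\label{S:4}

\subsection{Two lemmas}
Let $L_1,L_2,L_3$ be homogeneous coordinates, and put $x_1=L_2/L_3$, $x_2=L_3/L_1$, $x_3=L_1/L_2$. Given $\xi_{ij}$ for $1\le i\le3$ and $1\le j\le D$, consider the three pencils of lines
\[
L_2-\xi_{1j}L_3,\qquad L_3-\xi_{2j}L_1,\qquad L_1-\xi_{3j}L_2 .
\]
For lines $\ell,\ell'$ from different pencils let $f_{\ell\ell'}$ be the product of the other $3D-2$ lines. These $3D^2$ forms belong to the space $V$ of forms of degree $3D-2$ with multiplicity at least $D-1$ at the three coordinate points. This space has a basis of monomials, and $\dim V=\binom{3D}2-3\binom D2=3D^2$.

\begin{lemma}\label{L:det}
The determinant of the forms $f_{\ell\ell'}$ in the monomial basis is
\[
\Delta=\rho\prod_{j,k,l}(1-\xi_{1j}\xi_{2k}\xi_{3l})\prod_i\prod_{j<k}(\xi_{ij}-\xi_{ik})^{2D},\qquad\rho\in\mathbb Q^*.
\]
\end{lemma}

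\begin{proof}
If three lines from different pencils are concurrent, the three corresponding forms are dependent. If two lines of one pencil coincide, so do $2D$ disjoint pairs of forms. Hence the product divides $\Delta$. It has degree $3D^2-2D$ in each variable, and this is the number of forms involving that variable. So the quotient is constant. For general $\xi$, the form $f_{\ell\ell'}$ is the only one that does not vanish at $\ell\cap\ell'$. Thus $\Delta\ne0$.
\end{proof}

\begin{lemma}\label{L:real}
Let $X_1,X_2,X_3$ be independent bounded real random variables, and let $X_i'$ be independent copies. Then
\[
\E|X_1+X_2+X_3|\ge\frac{37}{36}\cdot\frac13\sum_i\E|X_i-X_i'|.
\]
\end{lemma}

\begin{proof}
Recall that $\E|Y|=\frac2\pi\int_0^\infty(1-\operatorname{Re}\varphi_Y(r))r^{-2}dr$, where $\varphi_Y$ is the characteristic function. Put $m=\frac13\sum|\varphi_{X_i}|^2$. Since $|\varphi_{X_1}\varphi_{X_2}\varphi_{X_3}|\le m^{3/2}$, it suffices to show that
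\[
\int_0^\infty\frac{m-m^{3/2}}{r^2}\,dr\ge\frac1{36}\int_0^\infty\frac{1-m}{r^2}\,dr .
\]
Let $r_0\le\infty$ be the first point where $m=1/2$. On $[0,r_0)$ we have $m-m^{3/2}\ge(1-m)/4$. If $r_0$ is finite, integrate the inequality
\[
\tfrac12=1-m(r_0)\le2(1-m(r))+2(1-m(r_0-r))
\]
over $[0,r_0]$. This gives $\int_0^{r_0}(1-m)r^{-2}dr\ge1/(8r_0)$, while the integral over $[r_0,\infty)$ is at most $1/r_0$. So at least one ninth of the integral on the right comes from $[0,r_0)$.
\end{proof}

\subsection{A height inequality}
For $s\ne0$ put
\[
N_v(s)=\log^+|s|-\log|1-s|,\qquad g_v(s)=\tfrac12\bigl|\log|s|\bigr|-N_v(s).
\]
Both functions are invariant under $s\mapsto1/s$. We have
\begin{equation}\label{E:g}
\log|s-s'|=g(s/s')+\tfrac12\log|ss'|,
\end{equation}
and $\int N(s)=\frac12\int|\log|s||=h(s)$ for $s\in K\setminus\{0,1\}$.

\begin{prop}\label{P:det}
Let $2\le D\le n$, and let $X$ be a set of $n$ points of $\mathbb P^2(K)$ off the coordinate lines. Suppose that each $x_i$ is injective on $X$, with values of height at most $H_0$, and that no curve of degree $3D-2$ contains half of $X$. Then for every finitely supported function $W_v\ge0$,
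\[
\frac1{n^2}\sum_i\sum_{p\ne p'}h\Bigl(\frac{x_i(p)}{x_i(p')}\Bigr)\ll\frac1{n^2}\sum_i\sum_{p\ne p'}\int\Bigl(N\Bigl(\frac{x_i(p)}{x_i(p')}\Bigr)-W\Bigr)_++Z,
\]
where $Z=(H_0+\int W+\log D)/D$.
\end{prop}

\begin{proof}
Put $Q(p)=n^{-1}\sum_i\sum_{p'\ne p}\int(N(x_i(p)/x_i(p'))-W)_+$, and let $Q$ be its mean. At least half of the points have $Q(p)\le2Q$. Among them we can choose $p_1,\dots,p_M$, where $M=3D^2$, such that the determinant $\Phi$ of the values of the monomial basis of $V$ is non-zero. By the product formula,
\[
\phi_v=\log|\rho\Phi|-\frac{3D-2}3\sum_r\log|L_1L_2L_3(p_r)|
\]
has integral zero.

Fix $v$, and let the $\xi_{ij}$ be non-zero elements of a valued extension of $K_v$, in general position. We have $\Phi\Delta=\det(f_{\ell\ell'}(p_r))$. Expand this determinant, and apply \eqref{E:g} to its entries and to Lemma \ref{L:det}. The terms $\log|\xi_{ij}|$ cancel. Using $-g\le N^+$ for the two factors missing from each entry, we obtain
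\begin{multline}\label{E:local}
\phi_v\le\sum_{r,i,j}g\Bigl(\frac{x_i(p_r)}{\xi_{ij}}\Bigr)-\sum_{j,k,l}g(\xi_{1j}\xi_{2k}\xi_{3l})-2D\sum_i\sum_{j<k}g\Bigl(\frac{\xi_{ij}}{\xi_{ik}}\Bigr)\\
+\sum_r\Bigl(2\max_{i,j}N^+\Bigl(\frac{x_i(p_r)}{\xi_{ij}}\Bigr)+\max_i\bigl|\log|x_i(p_r)|\bigr|\Bigr)+\iota\log M!.
\end{multline}

The left side does not involve $\xi$, so we may choose $\xi$ differently at each place. Take $\xi_{ij}=x_i(p_{ij})\zeta_{ij}$, where the $p_{ij}$ are independent uniform points of $X$ and the $\zeta_{ij}$ are as follows.

If $v$ is finite, let $\zeta_{ij}=1+z_{ij}$, with indeterminates $z_{ij}$ and the Gauss norm for which $|z_{ij}|=e^{-W}$. Multiplying $s\in K^*$ by one or more distinct factors $\zeta_{ij}^{\pm1}$ replaces $N(s)$ by
\[
\widetilde N(s)=\min\{N(s),W\}=\int_0^W\mathbf 1_{\{N>t\}}(s)\,dt .
\]
The sets $\{N>t\}$ are subgroups of $K^*$, so this function is positive definite.

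If $v$ is archimedean, let $\sigma=e^{-W}/D$. Let the $\zeta_{ij}$ be independent points of the unit circle whose law is the Poisson kernel, so that $\E\zeta^k=e^{-\sigma|k|}$. For $s=e^{t+\sqrt{-1}\psi}$ we have
\[
N(s)=\sum_{k\ge1}k^{-1}e^{-k|t|}\cos k\psi,
\]
a sum of positive definite functions. Multiplying by $\nu$ factors, $1\le\nu\le3$, and averaging replaces $N(s)$, for $|s|\le1$, by $\widetilde N(s)=-\log|1-e^{-\nu\sigma}s|$. The series then converges absolutely.

In both cases, for $s\ne1$,
\begin{equation}\label{E:smooth}
-O(\iota/D)\le N(s)-\widetilde N(s)\le(N(s)-W)_++O(\iota/D),
\end{equation}
and $0\le\widetilde N(1)\le W+O(\iota\log D)$. The expectation of each maximum of $N^+$ in \eqref{E:local} is also at most $W+O(\iota\log D)$. At archimedean places this holds because the density of $\zeta$ is $O(1/\sigma)$, so that each $N$ exceeds $t\ge1$ with probability $O(e^{-t}/\sigma)$.

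Put $s_0=\xi_{11}\xi_{21}\xi_{31}$, and $s_i=\xi_{i1}/\xi_{i2}$ for $i=1,2,3$. For $0\le i\le3$ let
\[
S_i=\tfrac12\int\E\bigl|\log|s_i|\bigr|,\qquad N_i=\int\E\,N(s_i).
\]
The quantity to be bounded is $S=S_1+S_2+S_3$. By \eqref{E:smooth} and the product formula, $\sum_i\int\E\,g(x_i(p_r)/\xi_{i1})\le Q(p_r)+O(Z)$, and $N_i\le S_i+O(Z)$ for $i\ge1$. Take expectations in \eqref{E:local}, integrate, and divide by $D^3$. This gives
\[
0\le6Q-(S_0-N_0)+O(Z).
\]

For a real positive definite function $P$ and independent variables $Y_1,Y_2$ with independent copies $Y_1',Y_2'$, one has $2\E P(Y_1/Y_2)\le\E P(Y_1/Y_1')+\E P(Y_2/Y_2')$. Fix $\xi_{31}$ and apply this to $\xi_{11}\xi_{31}$ and $\xi_{21}^{-1}$. We get $2N_0\le N_1+N_2$. By symmetry $N_0\le\frac13(N_1+N_2+N_3)\le S/3+O(Z)$.

On the other hand, Lemma \ref{L:real}, applied at each place, gives $S_0\ge\frac{37}{36}\cdot\frac S3$. Hence $S/108\le6Q+O(Z)$.
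\end{proof}

\subsection{Proof of Theorem \ref{T:curve}}\label{SS:end}
We use the following theorem of Beukers and Zagier (\cite{BZ}, see also \cite[Section 2]{BS}). There is an absolute constant $c_0>0$ such that, if $(1,1)$, $(y_1,z_1)$, $(y_2,z_2)$ are distinct points of $(\overline{\mathbb Q}^*)^2$ on a line $\alpha y+\beta z=1$ with $\alpha\beta\ne0$, then $h(y_1)+h(z_1)+h(y_2)+h(z_2)\ge c_0$.

Let $\varepsilon$ be a small absolute constant. Choose $d_1$, and then $\tau$ and $\theta\le\min\{d_1^{-4},1/100\}$, so that the bound in Proposition \ref{P:growth} is at most $\varepsilon H$. Then choose $D$ with $(\tau^{-2}+\log D)/D\le\varepsilon$, and put $d=\max\{d_1,3D\}$.

For $a,a'\in A$ and non-collinear $o_1,o_2,o_3\in C$ define the cross-ratio
\[
\chi(o_1,o_2,o_3;a,a')=\frac{[o_1,o_3,a]\,[o_1,o_2,a']}{[o_1,o_2,a]\,[o_1,o_3,a']},
\]
where brackets denote determinants. They do not vanish, since a line through two points of $C$ misses $A$. For collinear $o_i$ put $\chi=1$.

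Let $L_i$ be the side of the triangle $o_1o_2o_3$ opposite to $o_i$. Then $\chi=x_1(a)/x_1(a')$, and each $x_i$ is injective on $A$. For a line $L$ through $o_1$ we have $|L(a)|\le|L|\,|o_1\times a|/|o_1|$. Together with the identity
\[
L_2(a)L_3(a')-L_2(a')L_3(a)=(L_2\times L_3)\cdot(a\times a')
\]
this gives $N(\chi)\le\lambda^{o_1}(a,a')+\delta(L_2,L_3)$. Apply Proposition \ref{P:det} to $X=A$, with $H_0\ll H$ and $W=\sum_iW^{o_i}+\sum_{i<j}\delta(L_i,L_j)$. Averaging over the $o_i$ and using Proposition \ref{P:growth}, we get
\[
\E\,h\bigl(\chi(o_1,o_2,o_3;a,a')\bigr)\ll\varepsilon H .
\]

Most triples in $C$ are non-collinear. So we can fix non-collinear $o_1,o_2,o_3\in C$ and distinct $a_0,a_1,a_2\in A$ such that the quantities
\[
\E_{a}\,h(\chi(o_i,o_j,o_k;a,a_0)),\quad
\E_{o}\,h(\chi(o_i,o_j,o;a_l,a_0)),\quad
h(\chi(o_i,o_j,o_k;a_l,a_0))
\]
are $\ll\varepsilon H$ for all orderings $i,j,k$ of $1,2,3$ and for $l=1,2$.

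Take new coordinates in which the $o_i$ are the coordinate points and $a_0=(1:1:1)$. The first cross-ratios above are the ratios of the coordinates of $a$. So nine tenths of $A$ have height $\ll\varepsilon H+1$. Next let $o\in C$ be off the coordinate lines. The functions $y=\chi(o_1,o_2,o_3;\cdot,a_0)$ and $z=\chi(o_1,o_2,o;\cdot,a_0)$ satisfy
\begin{equation}\label{E:line}
y-y(o)=(1-y(o))\,z,\qquad y(o)\ne0,1 .
\end{equation}
Evaluating at $a_1$ expresses $y(o)$ through $y(a_1)$ and $z(a_1)$. Exchanging $o_1$ and $o_2$ gives a second ratio of the coordinates of $o$. So nine tenths of $C$ also have height $\ll\varepsilon H+1$.

Every point of $B$ is the intersection of two lines joining such points of $A$ and $C$. Every remaining point of $A$ or $C$ is then obtained in the same way. Thus all heights in the new coordinates are $\ll\varepsilon H+1$. By the choice of the original coordinates $H\ll\varepsilon H+1$, and so $H\ll1$ if $\varepsilon$ is small.

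Finally choose $o$ off the coordinate lines with $h(z(a_1))+h(z(a_2))\ll\varepsilon$. The points $(y(a_l),z(a_l))$, $l=0,1,2$, are distinct, lie on the line \eqref{E:line}, and have heights $\ll\varepsilon$. The first is $(1,1)$. For small $\varepsilon$ this contradicts the theorem of Beukers and Zagier. \qed

\section{Nets with many points on curves}\label{S:5}

Here we verify the hypothesis of Proposition \ref{P:red}. We use four known results. In each of them $X,Y$ are subsets of $\mathbb C$ with at most $n$ elements, and $\beta>0$ and $d$ are fixed.

\smallskip
(a) \emph{Among $\beta n$ lines, each containing at least $\beta n$ points of $X\times Y$, there are $\gg_\beta n$ that are concurrent or parallel} (\cite{El}; see \cite{PRRW} for the complex field).

(b) \emph{For $1\le s\le n$ there are partitions of $X$ and $Y$ into parts of size $O(n/s)$ such that a curve of degree at most $d$ with no horizontal or vertical component meets $O_d(s)$ products of two parts} \cite[Section 4]{SZ}.

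(c) \emph{Only $O_\beta(n)$ M\"obius transformations send at least $\beta n\ge3$ points of $X$ into $Y$} (\cite{ST}; see also \cite[Section 5]{SZ}).

(d) \emph{Sets of at most $n$ points on irreducible complex curves $\Gamma_1,\Gamma_2,\Gamma_3$ of degree at most $d$, among which no line is repeated, determine $O_d(n^{11/6})$ collinear triples of distinct points, unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a cubic} \cite[Section 6]{RSZ}.

\subsection{Passing to the limit}
Take an ultraproduct of an $\eta$-primitive sequence, and denote its classes again by $A,B,C$. The classes and the set of cells carry Loeb probability measures, for which Fubini's theorem holds. A \emph{curve} now means a curve of finite degree over the ultrapower of $\mathbb C$, that is, a sequence of curves of bounded degree. Asymptotic notation refers to the ultrafilter, and implied constants may depend on the curves and sets under discussion.

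Measurable sets $A_1\subset A$, $B_1\subset B$, $C_1\subset C$ form a \emph{closed triple} if almost no cell has exactly two points in $A_1\cup B_1\cup C_1$.

\begin{lemma}\label{L:closed}
If two sets of a closed triple have positive measure, then all three have measure one.
\end{lemma}

\begin{proof}
The measure of the set of cells inside the triple is the product of the measures of any two of the sets. So all three have the same measure $\alpha>0$. Counting the cells that miss $C_1$ and meet exactly one of $A_1,B_1$ gives $2\alpha(1-\alpha)\le1-\alpha$. Hence $\alpha=1$ or $\alpha\le1/2$.

In the second case choose internal sets $S,T$ of equal size that differ from $A_1,C_1$ by null sets. For almost every $o\in T$, the set $o*S$ differs from $B_1$ by a null set, and only $o(n^2)$ exceptional wedges begin with $o$. Then $S$, $o*S$, $T$ is a clean $\eta$-subsquare, a contradiction.
\end{proof}

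Only countably many irreducible curves meet a given class in a set of positive measure. Let $A_0$ be the union of these sets for the class $A$, and define $B_0,C_0$ in the same way.

\begin{lemma}\label{L:two}
The triple $A_0,B_0,C_0$ is closed.
\end{lemma}

\begin{proof}
Suppose not. After permuting the classes, there are irreducible curves $\Gamma_1,\Gamma_2$ and an internal set $\mathcal T$ of $\gg n^2$ cells $(a,b,c)$ with $a\in\Gamma_1$, $b\in\Gamma_2$ and $c\notin C_0$. Any internal set of $\gg n$ of these points $c$ is Zariski dense in the plane. We may assume that no such $c$ lies on $\Gamma_1\cup\Gamma_2$, and that no $a$ or $b$ is a singular point of this union.

Suppose both curves are lines, necessarily distinct. Put their intersection at infinity on both. Projection from $c$ is then an affine map $\Gamma_1\to\Gamma_2$. By (a), $\gg n$ of the graphs of these maps are concurrent or parallel. The corresponding centers $c$ are collinear, a contradiction. So we may assume that $\Gamma_1$ is not a line.

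Let $r=2\deg\Gamma_2+2$. Project $\Gamma_1$ and $\Gamma_2$ generically to the affine line, and apply (b) with $s=n/k$, where $k$ is a large constant. For each $c$, the pairs $(a,b)$ with $(a,b,c)\in\mathcal T$ lie on a curve as in (b), hence in $O(n/k)$ products of parts. Apart from $O(rn^2/k)$ cells we can therefore split $\mathcal T$ into groups
\[
(a_1,b_1,c),\dots,(a_r,b_r,c),
\]
in which $\mathbf a=(a_i)$ lies in one part and so does $\mathbf b=(b_i)$. For $k$ large there are $\gg n^2$ groups, and each is determined by $(\mathbf a,\mathbf b)$. Each point belongs to $O(1)$ tuples, so there are $O(n)$ tuples in all. By the Cauchy--Schwarz inequality there are $\mathbf b,\mathbf b'$, with $b_i\ne b_i'$ for all $i$, such that $\gg n$ tuples $\mathbf a$ form a group with both. Denote the two centers by $c$ and $c'$. Distinct $\mathbf a$ have distinct $c$, so these points $c$ are Zariski dense.

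If $\Gamma_1=\Gamma_2$ is a conic, let $\sigma_c$ be its involution with center $c$. Then $\sigma_{c'}\sigma_c$ takes $\mathbf b$ to $\mathbf b'$, so it is a fixed element $\mu\ne1$ of $\mathrm{PGL}_2$. The condition $\operatorname{tr}(\mu\sigma_c)=0$ puts $c$ on a line, a contradiction.

In the remaining case, projection from $b_3$ has degree at least two on the normalization of $\Gamma_1$, so it has at least two branch values. The points $c$ and $c'$ are rational functions of $(a_1,a_2)$, and so is $a_3=cb_3\cap c'b_3'$. The pairs $(a_1,a_2)$ are Zariski dense in $\Gamma_1^2$. We obtain a rational map $f:\Gamma_1^2\dashrightarrow\Gamma_1$ which, in suitable coordinates $t_i$ on the pencils of lines through $b_i$, satisfies
\[
t_3(f(a_1,a_2))=t_1(a_1)+t_2(a_2)\qquad\text{or}\qquad t_3(f(a_1,a_2))=t_1(a_1)\,t_2(a_2),
\]
according to whether $b_1,b_2,b_3$ are collinear or not. For general $a_2$, every branch value of $t_3$ is a branch value of the right side, viewed as a function of $a_1$. Letting $a_2$ vary, we see that the first case is impossible, and that in the second the branch values are exactly $0$ and $\infty$. These are the lines $b_3b_1$ and $b_3b_2$.

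So $\Gamma_2$ is not a line. The same argument applies with any two indices other than $3$ in place of $1,2$. Hence all $r$ points $b_i$ lie on two lines, contrary to B\'ezout's theorem.
\end{proof}

By Theorem \ref{T:curve}, at least two of $A_0,B_0,C_0$ have positive measure. By Lemmas \ref{L:closed} and \ref{L:two}, all three have measure one.

\subsection{A single cubic}
Call a triple $(\Gamma_1,\Gamma_2,\Gamma_3)$ of irreducible curves a \emph{type} if $\Gamma_1\times\Gamma_2\times\Gamma_3$ contains a set of cells of positive measure. There are countably many types, and almost every cell belongs to exactly one. No line is repeated in a type, by the definition of a net. By (d), $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a cubic. It is irreducible, or a conic (taken twice) and a line, or a triangle, or three concurrent lines.

\begin{prop}\label{P:one}
There is only one type.
\end{prop}

\begin{proof}
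If an irreducible cubic occurs, the points on it form a closed triple, and Lemma \ref{L:closed} applies. Assume that none occurs.

For a given type let $\Sigma_i$ be the set of singular points of the cubic on $\Gamma_i$, and call $(\Gamma_i,\Sigma_i)$ its $i$-th \emph{label}. Let $G\subset\operatorname{Aut}\Gamma_1$ be the connected one-dimensional subgroup with fixed set $\Sigma_1$. By the group law, projection from a smooth point $b\in\Gamma_2$ of the cubic is an isomorphism $\pi_b=\pi g_b:\Gamma_1\to\Gamma_3$, where $\pi$ is fixed and $b\mapsto g_b\in G$ is injective.

We claim that almost every point of the net receives the same label from almost all cells through it. Otherwise there are, say, $\gg n$ points $a\in\Gamma_1$, each lying on $\gg n$ cells of each of two types with $\Sigma_1\ne\Sigma_1'$. The groups $G,G'$ intersect trivially, so the maps $\pi'_{b'}\pi_b^{-1}$ are distinct for distinct $(b,b')$. Counting triples $(a,b,b')$ shows that $\gg n^2$ of these maps send $\gg n$ points of $C$ into $C$. This contradicts (c).

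Suppose a triangle or a conic and a line occurs. No other type shares two labels with it. Hence the points with its three labels form a closed triple, and we are done by Lemma \ref{L:closed}.

Otherwise every type consists of three concurrent lines. By the claim, almost all points of the net then lie on countably many lines through one point $p$. So the whole net lies on $o(n)$ lines through $p$; in particular $p$ is not a point of the net. Restrict \eqref{E:pencil} to the line dual to $p$. We get three binary forms of degree $n$ with sum zero and $o(n)$ distinct roots. Their common roots are simple, by the definition of a net. Removing these leaves coprime forms of degree $n-o(n)$ with sum zero and $o(n)$ distinct roots. This contradicts the Riemann--Hurwitz formula.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}
After removing $o(n)$ points, the classes become subsets $X,Y,Z$ of the group of the cubic, and $x+y+z=0$ has $(1-o(1))n^2$ solutions. Such sets are close to cosets; we recall the standard argument.

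There is $Z'\subset Z$ of size $n-o(n)$ such that $-z-X$ differs from $Y$ in $o(n)$ elements, uniformly for $z\in Z'$. Put $G_t=\{g:|(X+g)\setminus X|\le tn\}$. Then $Z'-Z'\subset G_{o(1)}$, and $|G_t|\le(1+o(1))n/(1-t)$ by counting differences. Fix $z_0\in Z'$. For $g\in G_{0.2}$, the sets $Z'-z_0$ and $g+Z'-z_0$ both lie in $G_{0.3}$, so they intersect and $g\in Z'-Z'$. Thus $G_{0.1}=G_{0.2}=Z'-Z'$ is a subgroup of order $n+o(n)$. It follows that $X,Y,Z$ differ in $o(n)$ elements from three of its cosets with sum zero. These cosets give disjoint subsets of the cubic, since $A,B,C$ are disjoint. So they form an algebraic net $A',B',C'$.

Write $F_A=P_1Q_1$ and $F_{A'}=P_1Q_1'$, where $P_1$ is the product over $A\cap A'$, and do the same for the other two classes. The $P_i$ are pairwise coprime of degree $n-o(n)$, while $Q_i$ and $Q_i'$ have degree $o(n)$. By \eqref{E:pencil},
\[
\sum P_iQ_i=\sum P_iQ_i'=0 .
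\]
So $P_3$ divides $Q_1Q_2'-Q_2Q_1'$, which must therefore vanish. Since $Q_1$ is prime to $Q_2Q_1'$, it is constant. By symmetry all $Q_i$ and $Q_i'$ are constant, and the two nets coincide. Thus the sequence contains an algebraic net, and Proposition \ref{P:red} completes the proof. \qed

\section{Examples and open questions}\label{S:6}

\subsection{Groups of prime order}
By Pollard's theorem \cite{Po}, three $k$-element subsets of $\mathbb Z/p$ with $k\le2p/3$ contain at most $k^2-\lfloor k^2/4\rfloor$ cells. So $\mathbb Z/p$ has no $\eta$-subsquare for $\eta<2/9$, and Corollary \ref{C:prime} is not vacuous. Part (2) of Theorem \ref{T:main} also shows that, for large $p$, a realizable Latin square differing from the table of $\mathbb Z/p$ in at most $\kappa p^2$ cells is isotopic to it.

\subsection{Dihedral groups}
Some hypothesis is needed in Theorem \ref{T:main}. General plane sections of the pencil generated by
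\[
(x_0^m-x_1^m)(x_2^m-x_3^m)\quad\text{and}\quad(x_0^m-x_2^m)(x_1^m-x_3^m)
\]
realize the dihedral group of order $2m$ \cite{PY}, and they are not algebraic for $m\ge3$. At least half of their wedges lie in subsquares of order two.

\subsection{Questions}
We do not know whether every net of large order is algebraic or dihedral. By Theorem \ref{T:main}, any other infinite family would have to be rich in approximate subsquares. We do not know whether exact subsquares would suffice in that theorem, nor how to extend it to multinets. Finally, Section \ref{S:5} gives no explicit value of $n_0$.

\end{document}
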